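# Status Updates without Feedback: The Minimum Age of Random Access

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $M$ sources that send status updates over a slotted collision channel and receive no feedback. On an error-free channel, the best known protocols attain an average *age of information* (AoI) of about $2.156M$, while the best known lower bound is about $1.359M$. We close this gap. When the sources have no common clock and each follows its own arbitrary stationary schedule, the minimum average age is $\kappa M+\Theta(M^{1/3})$. The constant $\kappa$ equals $2.1555\ldots$ without channel errors and has a closed form for every erasure probability. When the sources share a clock and run the same arbitrary randomized protocol, the constant is again $\kappa$. We also treat low-power sources with unequal weights, channels and energy budgets. For these, a simple sleep-wake rule minimizes the weighted-sum age within a factor $1+O(b^{2/3})$, where $b$ is the largest permitted duty cycle.

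## I. Introduction

Meters, tags and environmental sensors report to collectors that need current values. The usual measure of how current these values are is the AoI [1], which counts the time since the newest delivered report was generated.

Many such devices have no receiver, or keep it off to save energy. They cannot sense the channel or hear acknowledgments, so their only decision is when to wake up and transmit. Massey and Mathys [2] found the throughput limit of this *collision channel without feedback*. The age limit does not follow from their result, because age also depends on how deliveries are spaced and on whether collisions recur.

Zhu, Lin, Lo, Shum and Zhang [3] recently optimized a broad family of backoff protocols for this channel and obtained an average age of about $2.156M$. Their best lower bound for feedback-free random access is about $eM/2$. They left open how close backoff comes to the fundamental limit. We show that it attains the limit to first order, and we find the order of the next term.

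Our choice of duty cycles for low-power sources comes from the sleep-wake design of Bedewy, Sun, Singh and Shroff [4]. They summarize the interaction among the sources by the total access rate. Fixing this rate leaves a convex problem, solved by a clipped square-root rule, and the rate is then optimized in an outer layer. A relaxation certifies that the resulting design is near-optimal. Their setting has carrier sensing, exponential sleep times and peak age. In our setting, we prove that the total access rate governs the average age of *every* stationary feedback-free schedule of low duty cycle, whatever its memory.

### A. Related Works

Yates and Kaul [5] analyzed the age of slotted ALOHA, which is about $eM$ at its best operating point. Fan, Zhong, Hou and Kam [6] proposed the wait-and-go rule, in which a fixed silence precedes a geometric one. Deterministic protocol sequences with unknown offsets were studied in [7]. With feedback, age-aware versions of ALOHA reach about $1.417M$ [8] and $eM/2$ [9]. The square-root allocation also appears in centralized age scheduling [10].

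The closest work is [3]. It identifies $\kappa$ as the optimal constant *within its backoff family* and shows that wait-and-go attains it. It also gives a decomposition of the age over inter-transmission gaps, which we use in (2). For a channel with delivery probability $\gamma$, its lower bounds on the age per source are asymptotically $(2-\gamma)M/(2\gamma)$ in general and $e(2-\gamma)M/(2\gamma)$ under further conditions on the users. The second bound falls short of $\kappa M$ by at least $0.796M$. Thus the value of $\kappa$, its achievability in symmetric networks, and the form of our sleep rule are known. Our contributions are the converses, the second-order term and the heterogeneous solution.

### B. Key Contributions

- For sources without a common clock, we prove that the minimum average age is $\kappa M+\Theta(M^{1/3})$ (Theorem 3). The converse covers source-specific schedules, including all periodic protocol sequences.
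- For sources with a common clock and a common protocol, we prove that the constant is still $\kappa$ (Theorem 4). This closes the gap of [3].
- For low-power sources with arbitrary weights, we give a near-optimal design (Theorem 1). For the given duty cycles, it nearly minimizes every tail probability of the age as well (Corollary 2).

## II. Model and Formulation

### A. Network Model and Access Policies

Time is slotted. Source $l\in\{1,\dots,M\}$ has a random *schedule* $D_l$, where $D_l(t)=1$ if it generates and sends an update in slot $t$, and $D_l(t)=0$ otherwise. The sources observe nothing, so their schedules are independent. Simultaneous transmissions all fail. A lone transmission of source $l$ is delivered with probability $\gamma_l\in[\gamma_0,1]$, independently of everything else, where $\gamma_0>0$ is fixed.

Sources that have both a common clock and distinct identities can take turns, and no random access is needed. We therefore consider the two classes obtained by removing one of these resources.

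- **Unsynchronized policies, $\mathcal U$.** Each $D_l$ is a stationary process indexed by $\mathbb Z$. The laws may differ between sources and need not be ergodic. Periodic sequences with independent uniform offsets belong to $\mathcal U$, so our lower bounds also hold for their worst-case offsets.
- **Anonymous policies, $\mathcal A$.** The schedules have a common law, which is otherwise arbitrary. Frames and time-varying access probabilities are allowed. The protocols of [3] belong to this class.

### B. Average Age

Let $\Delta_l(1)=1$. Set $\Delta_l(t+1)=1$ if source $l$ has a delivery in slot $t$, and $\Delta_l(t+1)=\Delta_l(t)+1$ otherwise. The average age is

$$\bar\Delta_l=\liminf_{n\to\infty}\frac1n\sum_{t=1}^n\mathbb E[\Delta_l(t)].\tag{1}$$

For a policy in $\mathcal U$, let $\Delta_l$ be the stationary age, that is, the distance from slot $0$ to the last earlier delivery. By monotone convergence, $\bar\Delta_l=\mathbb E[\Delta_l]$. Let $p_l=\mathbb P(D_l(0)=1)$ be the *duty cycle*, and let $G=\sum_l p_l$ be the *load*.

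Suppose that $D_l$ is almost surely not identically zero, as it must be if $\bar\Delta_l<\infty$. Write $\mathbb P^0$ and $\mathbb E^0$ for conditioning on $D_l(0)=1$. Let $\cdots<\tau_{-1}<\tau_0=0<\tau_1<\cdots$ be the transmission slots of source $l$, and let $L_k=\tau_{k+1}-\tau_k$. Under $\mathbb P^0$, the gaps $L_k$ form a stationary sequence with mean $1/p_l$.

Let $\varphi_k$ be the probability, given $D_l$, that the transmissions in slots $\tau_{-k+1},\dots,\tau_0$ all fail. For $1\le t\le L_0$, the conditional mean age in slot $t$ is $t+\sum_{k\ge1}\varphi_kL_{-k}$. Decomposing according to the last transmission before a given slot yields

$$\bar\Delta_l=p_l\,\mathbb E^0\Big[\frac{L_0(L_0+1)}2+\sum_{k\ge1}\varphi_kL_0L_{-k}\Big].\tag{2}$$

### C. Energy Constraint

A source that never listens spends its energy on transmissions. As in [4], a target lifetime then translates into a duty-cycle budget $p_l\le b_l$, where $b_l>0$. We write $b=\max_l b_l$.

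### D. Problem Formulation

Given weights $w_l>0$, we wish to solve (Problem **1**)

$$\bar\Delta_{\rm opt}=\inf\Big\{\sum_l w_l\bar\Delta_l:\ \text{policy in }\mathcal U,\ p_l\le b_l\ \forall l\Big\}.\tag{3}$$

We also study the *symmetric network*, in which $\gamma_l=\gamma$ for all $l$ and there is no energy constraint. There, $\bar\Delta_{\mathcal U}(M)$ and $\bar\Delta_{\mathcal A}(M)$ denote the infimum of $\frac1M\sum_l\bar\Delta_l$ over the respective class.

Throughout, $C$ and the constants in $O(\cdot)$ depend only on $\gamma_0$, or on $\gamma$ in the symmetric network. They may change from line to line.

## III. Main Results

Define

$$c_l(G)=\frac{e^G}{\gamma_l}-\frac12 .$$

A periodic source of duty cycle $p_l$, whose updates succeeded independently with probability $\gamma_le^{-G}$, would have an average age of about $c_l(G)/p_l$. Our results show that this value can be approached and cannot be substantially improved.

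### A. Low-Power Sources

For $0<G\le\min\{1,\sum_lb_l\}$, let

$$p_l(G)=\min\Big\{b_l,\ \beta(G)\sqrt{w_lc_l(G)}\Big\},\tag{4}$$

where $\beta(G)$ is chosen so that $\sum_lp_l(G)=G$. Let $G^\star$ minimize $\sum_lw_lc_l(G)/p_l(G)$, let $F^\star$ be the minimum value, and put $p_l^\star=p_l(G^\star)$.

Given duty cycles $p_l\le\delta$, we use the following **sleep rule**. Put

$$\eta=\delta^{1/3},\qquad H_l=\Big\lfloor\frac{1-\eta}{p_l}\Big\rfloor,\qquad J_l=\frac1{p_l}-H_l.\tag{5}$$

After each transmission, source $l$ sleeps for $H_l$ slots. It then transmits with probability $1/J_l$ in each slot until its next transmission occurs. Each source starts in steady state, and its duty cycle is exactly $p_l$.

**Theorem 1 (Near-optimality).** *There is $b_0>0$, depending only on $\gamma_0$, such that the following holds for $b\le b_0$. The sleep rule with duty cycles $p^\star_l$ and $\delta=b$ is feasible for Problem 1, and its objective value $\bar\Delta^\star$ satisfies*

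$$(1-Cb)F^\star\le\bar\Delta_{\rm opt}\le\bar\Delta^\star\le(1+Cb^{2/3})F^\star .$$

*Proof.* See Section IV-A. ∎

The bounds are uniform in $M$ and in the weights. The same argument controls the whole age distribution.

**Corollary 2 (Age distribution).** *Let $p_j\le\delta\le b_0$ for all $j$, and let $G\le1$. Let $\Lambda_l$ be the piecewise linear interpolation of $k\mapsto(1-\gamma_le^{-G})^k$. For every integer $s\ge0$, every policy in $\mathcal U$ with these duty cycles satisfies*

$$\mathbb P(\Delta_l>s)\ge\Lambda_l(p_ls)-C\delta,$$

*and the sleep rule satisfies $\mathbb P(\Delta_l>s)\le\Lambda_l(p_ls)+C\delta^{1/3}$.*

*Proof.* See Appendix D. ∎

### B. Symmetric Networks

Write $c(G)=e^G/\gamma-1/2$. The derivative of $c(G)/G$ has the sign of $e^G(G-1)/\gamma+1/2$. This expression is increasing in $G$ and vanishes at $G_\gamma=1+W_0(-\gamma/(2e))\in(0,1)$, where $W_0$ is the principal branch of the Lambert function. Hence

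$$\kappa:=\min_{G>0}\frac{c(G)}G=\frac{-1}{2W_0(-\gamma/(2e))}.\tag{6}$$

**Theorem 3 (No common clock).** *For each $\gamma\in(0,1]$ there are constants $C_1,C_2>0$ such that, for all large $M$,*

$$\kappa M+C_1M^{1/3}\le\bar\Delta_{\mathcal U}(M)\le\kappa M+C_2M^{1/3}.$$

*Proof.* See Section IV-B. ∎

**Theorem 4 (Common clock).** *For each $\gamma\in(0,1]$ and all large $M$,*

$$\kappa\big(M-1-4\sqrt{M\ln M}\big)-4\kappa^2-1\le\bar\Delta_{\mathcal A}(M)\le\kappa M+C_2M^{1/3}.$$

*Proof.* See Section IV-C. ∎

**Corollary 5 (Asymptotic optimality).** *Both $\bar\Delta_{\mathcal U}(M)/M$ and $\bar\Delta_{\mathcal A}(M)/M$ converge to $\kappa$. In particular, the optimized backoff protocols of [3] are asymptotically optimal in both classes.*

### C. Discussion

*1) Implementation.* Once $b$ is fixed, source $l$ needs only its own parameters and the two numbers $G^\star$ and $\beta(G^\star)$, much as in [4]. They can be installed before deployment.

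*2) Origin of the cube root.* Suppose that the gaps are spread over about $B$ values. Their irregularity adds order $B^2/M$ to the age. Two sources that have just collided choose the same next gap with probability of order $1/B$, which adds order $M/B$. The two costs balance at $B=M^{2/3}$. The proof of Theorem 3 shows that no design of sequences avoids this trade-off.

*3) Comparison with synchronized schedulers.* Round robin attains the age $(1/\gamma-1/2)M+1/2$. With carrier sensing, asynchronous access can asymptotically match the peak age of a synchronized scheduler [4]. Without feedback, Corollary 5 shows an unavoidable loss in average age, by a factor of about $4.31$ when $\gamma=1$.

## IV. Proofs of the Main Results

### A. The Proof of Theorem 1

The proof has three steps.

**Step 1:** We bound the age of the sleep rule. Its duty cycles $p_l^\star$ are feasible by (4), so the upper bound in Theorem 1 follows from the next lemma.

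**Lemma 6.** *If $G\le1$ and $p_j\le\delta$ for all $j$, with $\delta$ small enough in terms of $\gamma_0$, then the sleep rule gives $\bar\Delta_l\le(1+C\delta^{2/3})\,c_l(G)/p_l$.*

*Proof.* See Appendix A. ∎

**Step 2:** We bound the age of an arbitrary policy. A schedule could hope to gain by making a collision less likely after earlier collisions. The next lemma shows that this gain is negligible. For $d\ge1$, define

$$R_l(d)=\sum_{j\ne l}\mathbb P\big(D_j(0)=D_j(d)=1\big).$$

**Lemma 7.** *Consider a policy in $\mathcal U$ with $G\le5$ and $p_j\le\delta\le1/40$ for all $j$. Put $q=\gamma_le^{-(G-p_l)}$ and $\theta=1-q$. Let $\varphi$ be the probability that transmissions of source $l$ in $k$ given distinct slots all fail.*

*(i) We have $\varphi\ge\theta^k-\delta e_k$, where $e_0=e_1=0$ and $e_k=k(k-1)\theta^{k-2}$ for $k\ge2$.*

*(ii) If $k=2$ and the slots are $d$ apart, then $\varphi\ge\theta^2-\delta e_2+q^2R_l(d)/2$.*

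*Proof.* See Appendix B. ∎

Substituting these bounds in (2) separates the age into three costs: load, irregular gaps and recurring collisions.

**Lemma 8.** *Under the hypotheses of Lemma 7, if $\bar\Delta_l<\infty$, then*

$$(1+C\delta)\bar\Delta_l\ge\frac{c_l(G)}{p_l}+a\,p_l\operatorname{Var}^0(L_0)+a\,\Gamma_l,\tag{7}$$

*where $a=\gamma_0^2e^{-10}/4$ and $\Gamma_l=p_l\,\mathbb E^0[L_0L_{-2}R_l(L_{-1})]$.*

*Proof.* See Appendix C. ∎

We also need a crude bound that holds for every policy in $\mathcal U$. The probability $\sigma_l$ of a delivery from source $l$ in a given slot is at most $\gamma_lp_le^{p_l-G}$. A union bound gives $\mathbb P(\Delta_l>s)\ge1-s\sigma_l$. Summing the positive parts over $s\ge0$ gives

$$\bar\Delta_l\ge\frac1{2\sigma_l}\ge\frac{e^{G-p_l}}{2\gamma_lp_l}\ge\frac1{2p_l}.\tag{8}$$

**Step 3:** We solve the resulting relaxation (Problem **2**):

$$\min\Big\{\sum_l\frac{w_lc_l(G)}{p_l}:\ 0<p_l\le b_l\ \forall l,\ G=\sum_lp_l\Big\}.$$

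The minimum is attained, since the objective is continuous and diverges as any $p_l\to0$. Each $c_l(G)/G$ increases for $G\ge1$. Hence, if $G>1$, replacing every $p_l$ by $p_l/G$ lowers the objective, and we may assume $G\le1$.

In the inner layer, fix $G$. The value (4) minimizes $w_lc_l(G)/p+p/\beta(G)^2$ over $p\in(0,b_l]$. Summing over $l$ shows that (4) is optimal among the feasible vectors with sum $G$. The outer layer then selects $G^\star$. Thus Problem 2 has value $F^\star$.

Now take any feasible policy for Problem 1 with finite objective, and let $b_0\le1/40$. If $G\le3$, Lemma 8 with $\delta=b$ bounds its objective below by $(1-Cb)F^\star$. If $G>3$, then $e^{G-p_l}\ge2eG$, so (8) gives

$$\bar\Delta_l\ge\frac{eG}{\gamma_lp_l}\ge\frac{c_l(1)}{p_l/G}.$$

The vector $(p_l/G)_l$ is feasible for Problem 2 and has load one, so the objective is at least $F^\star$. This proves Theorem 1. ∎

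### B. The Proof of Theorem 3

**Step 1:** Apply Lemma 6 with $p_l=\delta=G_\gamma/M$. Every source has age at most $(1+CM^{-2/3})\kappa M$, which is the upper bound.

**Step 2:** We bound an arbitrary policy in $\mathcal U$ from below. Put $A=\frac1M\sum_l\bar\Delta_l$. Since $\kappa\le c(1)=e/\gamma-1/2$, we may assume that $A\le eM/\gamma$. By (8) and the Cauchy–Schwarz inequality, $A\ge Me^{G-1}/(2\gamma G)$. Hence $e^G/G\le2e^2$, which implies $G\le5$.

Set $\delta=20/M$. Call a source *heavy* if $p_l>\delta$, and *light* otherwise. The number $M_h$ of heavy sources is at most $M/4$.

Modify each heavy source independently: with probability $\delta/p_l$ it keeps its entire schedule, and otherwise it is always silent. This does not increase the age of any light source. The modified policy lies in $\mathcal U$, all its duty cycles are at most $\delta$, and its load is

$$\tilde G=\delta M_h+\sum_{l\text{ light}}p_l\le5.$$

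Applying the last bound in (8) to the light sources gives $A\ge9M/(32\tilde G)$, so $\tilde G\ge\gamma/10$.

From here on, sums over sources include only the light ones, and $\Gamma_l$ refers to the modified policy. Put

$$T=M/\tilde G,\qquad X_l=p_l\,\mathbb E^0[(L_0-T)^2].$$

We have the identities

$$\frac1{p_l}=2T-T^2p_l+p_l\Big(\frac1{p_l}-T\Big)^2,\qquad X_l=p_l\operatorname{Var}^0(L_0)+p_l\Big(\frac1{p_l}-T\Big)^2.$$

Since $c(\tilde G)\ge1/2\ge a$, summing (7) gives

$$(1+C\delta)MA\ge c(\tilde G)\sum_l(2T-T^2p_l)+a\sum_l(X_l+\Gamma_l).$$

Because $\delta T\ge4$,

$$\sum_l(2T-T^2p_l)=MT+M_hT(\delta T-2)\ge MT+\tfrac12\delta M_hT^2.$$

Finally, $c(\tilde G)T\ge\kappa M$ by (6), and $\delta A=O(1)$. Therefore

$$A\ge\kappa M-C+\frac aM\,\Xi,\qquad \Xi:=\tfrac12\delta M_hT^2+\sum_lX_l+\sum_l\Gamma_l.\tag{9}$$

**Step 3:** We show that $\Xi$ is at least a positive constant times $M^{4/3}$. Put $B=M^{2/3}$. If $\delta M_h\ge\tilde G/2$, then $\Xi\ge M^2/20$. If $\sum_lX_l\ge\tilde GB^2/12$, then $\Xi\ge\gamma M^{4/3}/120$. Suppose that neither holds. In particular, $\sum_lp_l\ge\tilde G/2$.

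Let $\mathcal D$ be the set of integers within distance $B$ of $T$. For large $M$, it has at most $3B$ elements, all of them at least $T/2$. For $d\in\mathcal D$, define

$$u_l(d)=p_l\,\mathbb P^0\big(L_{-1}=d,\ L_0\in\mathcal D,\ L_{-2}\in\mathcal D\big).$$

Chebyshev's inequality, applied to each of the three gaps, gives

$$\sum_l\sum_{d\in\mathcal D}u_l(d)\ge\sum_l\Big(p_l-\frac{3X_l}{B^2}\Big)\ge\frac{\tilde G}4.$$

Moreover, $\mathbb P(D_j(0)=D_j(d)=1)\ge u_j(d)$ for every light source $j$. Hence

$$
\begin{aligned}
\sum_l\Gamma_l&\ge\frac{T^2}4\sum_{d\in\mathcal D}\sum_l\sum_{j\ne l}u_l(d)u_j(d)\\
&\ge\frac{T^2}4\Big[\sum_{d\in\mathcal D}\Big(\sum_lu_l(d)\Big)^2-\sum_lp_l^2\Big]\\
&\ge\frac{T^2}4\Big[\frac{\tilde G^2}{48B}-\delta\tilde G\Big]=\frac{M^{4/3}}{192}-O(M),
\end{aligned}
$$

where the last inequality is Cauchy–Schwarz. Together with (9), this proves Theorem 3. ∎

### C. The Proofs of Theorem 4 and Corollary 5

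**Step 1:** The policy in Step 1 of Section IV-B is anonymous, so it gives the upper bound.

**Step 2:** For an arbitrary policy in $\mathcal A$, we compare source 1 with a source whose failures are independent. Put

$$\pi_t=\mathbb P(D_1(t)=1),\qquad \nu=M-1-4\sqrt{M\ln M},\qquad q_t=\gamma e^{-\nu\pi_t}.$$

Extend the $M-1$ interfering schedules to an infinite i.i.d. sequence, and let $Z$ be an independent Poisson variable of mean $\nu$. The standard bound $\mathbb P(Z\ge\nu+x)\le e^{-x^2/(2(\nu+x))}$ gives $\mathbb P(Z>M-1)\le M^{-8}$.

Fix a finite window of slots, and let the first $Z$ schedules interfere. The numbers of interferers showing each pattern in the window are independent Poisson variables. The event that slot $u$ is erased or occupied by an interferer has probability $1-q_u$. It is increasing in these counts and in the erasure indicators. Harris's inequality [11] states that increasing events of independent variables are positively correlated. So, given $D_1$, source 1 has no delivery in the window with probability at least $\prod_u(1-D_1(u)q_u)$. When $Z\le M-1$, the real system has at least as much interference. In the real system, this probability is therefore at least

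$$\prod_u(1-D_1(u)q_u)-M^{-8}.\tag{10}$$

Put $\rho=M^{-2}$, and define $\alpha_t$ and $m(t)$ by

$$1-\alpha_t=(1-\rho)(1-D_1(t)q_t),\qquad m(1)=1,\qquad m(t+1)=1+(1-\alpha_t)m(t).$$

For $0\le s<t$, we have $\Delta_1(t)>s$ exactly when the preceding $s$ slots contain no delivery. Multiply (10) by $(1-\rho)^s\le1$ and sum over $s$ to obtain

$$\mathbb E[\Delta_1(t)\mid D_1]\ge m(t)-M^{-6}.\tag{11}$$

**Step 3:** We bound the time average of $m(t)$. For $g>0$, let $\Phi(m)=(m-g-\frac12)^2/2$, and let $\psi(\alpha)=\alpha/(2-\alpha)$. For $m\ge0$ and $\alpha\in[0,1]$,

$$
\begin{aligned}
\Phi\big(1+(1-\alpha)m\big)-\Phi(m)&=\Big(1-\frac\alpha2\Big)m-g+\alpha gm-\frac{\alpha(2-\alpha)}2m^2\\
&\le m-g+\frac{g^2}2\psi(\alpha),
\end{aligned}
$$

where we maximized the last two terms over $m$. Summing over $t$ and using $\Phi\ge0$ gives

$$\sum_{t=1}^nm(t)\ge ng-\frac{g^2}2\sum_{t=1}^n\psi(\alpha_t)-\Phi(1).\tag{12}$$

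The function $\psi$ is increasing and $2$-Lipschitz on $[0,1]$. By (6),

$$\mathbb E[\psi(\alpha_t)]\le\pi_t\psi(q_t)+2\rho=\frac{\pi_t}{2c(\nu\pi_t)}+2\rho\le\frac1{2\kappa\nu}+2\rho.$$

Take $g=2\kappa\nu$. Then (11) and (12) give $\bar\Delta_1\ge\kappa\nu-4\kappa^2-M^{-6}$. The same holds for every source, which proves Theorem 4. Corollary 5 follows by dividing the bounds of Theorems 3 and 4 by $M$. ∎

## V. Numerical Evaluations

The table lists the limit of the average age divided by $M$ in the symmetric network. All entries are evaluations of closed-form expressions.

| $\gamma$ | Best lower bound of [3] | Minimum, $\kappa$ | Slotted ALOHA, $e/\gamma$ | Optimal load $G_\gamma$ |
|---|---|---|---|---|
| 1.0 | 1.359 | 2.156 | 2.718 | 0.768 |
| 0.8 | 2.039 | 2.851 | 3.398 | 0.825 |
| 0.5 | 4.077 | 4.910 | 5.437 | 0.898 |

On an error-free channel, no policy in either class improves on slotted ALOHA by more than about 21% as $M$ grows.

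## VI. Conclusions

We determined the minimum average age of random access without feedback to first order, both for unsynchronized sources and for anonymous sources with a common clock. For unsynchronized sources, we showed that the next term has order $M^{1/3}$, and we solved the weighted problem under small energy budgets up to a vanishing relative error. We have not determined the coefficient of $M^{1/3}$, or whether a common clock changes the order of the second term.

## Appendix A: Proof of Lemma 6

Put $q=\gamma_le^{-G}\ge\gamma_0/e$, $\theta=1-q$ and $h=\eta^2$. Take $\delta$ small enough that $h\le1/2$. By (5), $\eta\le p_jJ_j\le2\eta$. Given its entire past, source $j$ therefore transmits in a slot with probability at most

$$h_j:=1/J_j\le p_j/\eta\le h.$$

Fix transmission slots $t_1<t_2<\cdots$ of source $l$. We bound from below the probability of a delivery at $t_k$, given that the earlier transmissions failed.

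For each $i<k$, reveal the erasure indicator of slot $t_i$ and the smallest index of an interferer transmitting in it, if there is one. These data determine the earlier failures. They also constrain each interferer separately, so the interferers remain independent. Let $x_j$ be the conditional probability that source $j$ transmits at $t_k$. We always have $x_j\le h_j$, so the conditional delivery probability is at least

$$\gamma_l\prod_{j\ne l}(1-h_j)\ge\gamma_0e^{-2/\eta}.\tag{13}$$

For a sharper bound, suppose that $k\delta\le1/2$. At most $k-1$ indices were revealed. Any other source $j$ is conditioned only on being silent in at most $k-1$ slots, so

$$x_j\le\frac{p_j}{1-k\delta}\le p_j+2k\delta p_j.$$

For numbers in $[0,1]$ we have $\prod_j y_j\ge\prod_j z_j-\sum_j(z_j-y_j)^+$. Apply this with $y_j=1-x_j$ and $z_j=e^{-p_j}\le1-p_j+p_j^2$. The conditional delivery probability is at least

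$$q-\big[(k-1)h+2k\delta+\delta\big]\ge q-4kh.\tag{14}$$

The bound $q-4kh$ is negative, and so also valid, when $k\delta>1/2$.

Let $k_0=\lfloor q/(8h)\rfloor$. Whatever the slots are, (14) gives

$$\varphi_k\le(\theta+4kh)^k\le\theta^k+4k^2h(1-q/2)^{k-1},\qquad k\le k_0.\tag{15}$$

Using (14) for the first $k_0$ transmissions and (13) for the others gives

$$\varphi_k\le(1-q/2)^{k_0}\big(1-\gamma_0e^{-2/\eta}\big)^{k-k_0},\qquad k>k_0.\tag{16}$$

The bounds (15) sum to at most $\theta/q+O(\eta^2)$. The bounds (16) sum to at most

$$\gamma_0^{-1}\exp\Big(1-\frac{q^2}{16\eta^2}+\frac2\eta\Big)=O(\eta^2).$$

The gaps of source $l$ are independent, with mean $1/p_l$ and variance at most $J_l^2\le4\eta^2/p_l^2$. Substituting the deterministic bounds (15) and (16) in (2) gives

$$p_l\bar\Delta_l\le\frac{1+4\eta^2+p_l}2+\frac\theta q+O(\eta^2)=c_l(G)+O(\eta^2).$$

Since $c_l(G)\ge1/2$, the lemma follows. ∎

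## Appendix B: Proof of Lemma 7

Let the slots be $t_1,\dots,t_k$. A transmission of source $l$ is delivered with probability $q_0=\gamma_l\prod_{j\ne l}(1-p_j)\le q$.

(i) Let $E_i$ be the event that the first $i$ transmissions fail, and let $S_i$ be the event of a delivery at $t_i$. Then

$$\mathbb P(E_{i-1}\cap S_i)=q_0\,\mathbb P'(E_{i-1}),$$

where under $\mathbb P'$ each interferer is conditioned to be silent at $t_i$.

Couple the two laws as follows. Draw independent schedules $D_j'$ from the conditioned laws. Independently for each $j$, set $D_j=D_j'$ with probability $1-p_j$, and otherwise draw $D_j$ from its law given $D_j(t_i)=1$. Use the same erasures in both systems. The schedules $D_j$ then have their original joint law.

If $E_{i-1}$ holds for the schedules $D_j'$, choose one transmitting interferer for each of the first $i-1$ slots that is not erased. At most $i-1$ sources are chosen. They all keep their schedules with conditional probability at least $(1-\delta)^{i-1}$, and in that case $E_{i-1}$ holds for the schedules $D_j$ too. Thus $\mathbb P(E_{i-1})\ge(1-\delta)^{i-1}\mathbb P'(E_{i-1})$, which gives

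$$\mathbb P(E_i)\ge\theta_i\,\mathbb P(E_{i-1}),\qquad\theta_i:=\big(1-q(1-\delta)^{-(i-1)}\big)^+.$$

We have $0\le\theta-\theta_i\le2(i-1)\delta$. Indeed, if $(i-1)\delta\le1/2$, then $(1-\delta)^{-(i-1)}\le1+2(i-1)\delta$, and otherwise the upper bound is trivial. Telescoping the product yields

$$\theta^k-\varphi\le\theta^k-\prod_{i=1}^k\theta_i\le\theta^{k-1}\sum_{i=1}^k2(i-1)\delta\le\delta e_k.$$

(ii) Put $G'=G-p_l$ and $r_j=\mathbb P(D_j(0)=D_j(d)=1)$. Using $1-2p_j+r_j\ge(1-2p_j)(1+r_j)$ and $\ln(1-x)\ge-x-x^2$ for $0\le x\le1/2$, we get

$$\mathbb P(S_1\cap S_2)=\gamma_l^2\prod_{j\ne l}(1-2p_j+r_j)\ge q^2(1-4\delta G')\big(1+R_l(d)\big).$$

Now $4\delta G'\le1/2$ and $G'q^2\le G'e^{-2G'}\le1/2$. Therefore

$$\varphi=1-2q_0+\mathbb P(S_1\cap S_2)\ge\theta^2-2\delta+\tfrac12q^2R_l(d).\qquad∎$$

## Appendix C: Proof of Lemma 8

By (2), $p_l\mathbb E^0[L_0^2]\le2\bar\Delta_l<\infty$. The Cauchy–Schwarz inequality then gives $p_l\mathbb E^0[L_0L_{-k}]\le2\bar\Delta_l$ for every $k$. Also, $\sum_ke_k=2/q^3$.

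The interferers are independent of $D_l$, so Lemma 7 applies conditionally on $D_l$. Insert part (ii) for $k=2$, and part (i) for all other $k$, in (2):

$$\Big(1+\frac{4\delta}{q^3}\Big)\bar\Delta_l\ge\frac{p_l}2\sum_{k\in\mathbb Z}\theta^{|k|}\,\mathbb E^0[L_0L_k]+\frac{q^2}2\Gamma_l.$$

Write $\mathbb E^0[L_0L_k]=p_l^{-2}+\operatorname{Cov}^0(L_0,L_k)$. The first part contributes

$$\frac1{2p_l}\cdot\frac{1+\theta}{1-\theta}=\frac1{p_l}\Big(\frac1q-\frac12\Big).$$

For the second part, let $\mu$ be the spectral measure of the gap sequence, whose total mass is $\operatorname{Var}^0(L_0)$. Then

$$\sum_{k\in\mathbb Z}\theta^{|k|}\operatorname{Cov}^0(L_0,L_k)=\int\frac{1-\theta^2}{1-2\theta\cos\omega+\theta^2}\,d\mu(\omega)\ge\frac{1-\theta}{1+\theta}\operatorname{Var}^0(L_0)\ge\frac q2\operatorname{Var}^0(L_0).$$

Finally, $q\ge\gamma_0e^{-5}$. Since $e^G/\gamma_l\le2c_l(G)$, we also have

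$$\frac1q-\frac12\ge(1-\delta)\frac{e^G}{\gamma_l}-\frac12\ge(1-2\delta)c_l(G).$$

Dividing by $1-2\delta$ gives (7). ∎

## Appendix D: Proof of Corollary 2

Put $q=\gamma_le^{-G}$ and $\theta=1-q$. Let $K$ be the number of transmissions of source $l$ in the $s$ slots before slot $0$. Then $\mathbb E[K]=p_ls$, and $\Delta_l>s$ exactly when all $K$ transmissions fail.

The parameter $q$ of Lemma 7 differs from the present one by $O(\delta)$, and $\sup_ke_k=O(1)$. Part (i) of that lemma therefore gives $\mathbb P(\Delta_l>s)\ge\mathbb E[\theta^K]-O(\delta)$. The function $\Lambda_l$ is convex, so $\mathbb E[\theta^K]\ge\Lambda_l(p_ls)$ by Jensen's inequality. This proves the lower bound.

For the sleep rule, (15) and (16) give $\mathbb P(\Delta_l>s)\le\mathbb E[\theta^K]+O(\eta^2)$. With $v(x)=\min\{1,x^+\}$, we have

$$\mathbb E[\theta^K]=1-q\sum_{k\ge1}\theta^{k-1}\mathbb P(K\ge k),\qquad\Lambda_l(x)=1-q\sum_{k\ge1}\theta^{k-1}v(x-k+1).$$

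Let $\tau$ be the distance from slot $0$ to the last earlier transmission. Then $\mathbb P(\tau=j)=p_l$ for $1\le j\le H_l+1$. Hence $\mathbb P(\tau\le y)\ge v(p_ly)-\eta$ for every integer $y$.

The event $K\ge k$ says that $\tau$ plus $k-1$ independent gaps is at most $s$. The sum of these gaps has mean $(k-1)/p_l$ and standard deviation at most $2\eta\sqrt k/p_l$. Since $v$ is $1$-Lipschitz,

$$\mathbb P(K\ge k)\ge v(p_ls-k+1)-\eta-2\eta\sqrt k.$$

Summing over $k$ gives $\mathbb E[\theta^K]\le\Lambda_l(p_ls)+O(\eta)$, which proves the upper bound. ∎
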